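\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Sh}{\textit{Shape}}
\newcommand{\Qent}{\mathcal Q^{\parallel,ent}}
\newcommand{\Rtwo}{\mathcal R}
\newcommand{\E}{\mathop{\mathbf E}}
\newcommand{\pmo}{\{\pm1\}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\eps}{\varepsilon}

\title{Entangled simultaneity versus classical interactivity:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2016 Gavinsky showed that the partial function \Sh\ can be computed with entangled simultaneous messages of $O(\log^2 n)$ qubits, whereas classical two-way protocols need $\Omega(\sqrt n)$ bits. His lower bound combines noise, a sequence of entropy and min-entropy estimates, and hypercontractivity.

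In this work we obtain the same bounds for the same function without these tools. We choose a hard distribution under which the shifts never wrap around. The lower bound then comes from the second derivative of $u^2/v^\theta$, two telescoping sums and Jensen's inequality.
\end{abstract}

\section{Introduction}

Communication complexity is one of the few settings where an exponential advantage of quantum over classical computation can be proved unconditionally. The weaker the quantum model and the stronger the classical one, the more such a result says. For functions that are hard for \emph{classical two-way} protocols, the developments closest to our subject are these.
\begin{itemize}
\item In 1999 Raz~\cite{R99} found such a \emph{partial function} that is easy for \emph{quantum two-way} protocols.
\item In 2010 Klartag and Regev~\cite{KR11} proved that \emph{quantum one-way} protocols suffice. The tight classical bound for their problem was obtained recently by Wang~\cite{W26}.
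\item In 2016 Gavinsky~\cite{G16} introduced \Sh\ and proved that \emph{entangled simultaneous messages} suffice.
\item In 2019 Girish, Raz and Tal~\cite{GRT22} separated the same two models using Forrelation, with efficient players and a classical bound of $\tilde\Omega(n^{1/4})$. That bound was later improved in~\cite{GSTW23}.
\item In 2023 Arunachalam, Girish and Lifshitz~\cite{AGL23} obtained $O(\log n)$ versus $\Omega(\sqrt n)$ in these models for a problem on $n\times n$ unitary matrices, using the representation theory of $SU(n)$.
\item In 2026 Gavinsky~\cite{G26} constructed a \emph{total function} that is easy for two-message quantum protocols, and Le Gall~\cite{L26} improved the parameters. Their two-message separations rest on the classical hardness of \Sh.
\end{itemize}

The lower bounds of \cite{G16,GRT22,AGL23} all rely on hypercontractivity. In this work we reprove the result of~\cite{G16} at full strength by an elementary argument: \Sh\ costs $O(\log^2n)$ qubits with entangled simultaneous messages (Theorem~\ref{t_up}) and $\Omega(\sqrt n)$ bits with classical interaction (Theorem~\ref{t_low}). We use no Fourier analysis, noise operator or entropy inequality. Hoeffding's bound is the only non-trivial result that we quote.

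Our contribution is the proof of the lower bound, and it has two debts. From~\cite{G16} we keep the rectangle method, and the idea of conditioning on individual input bits so that a sum over shifts becomes a sum over pairs of positions. The estimate that replaces hypercontractivity (Lemma~\ref{l_one}) is a weighted square-function inequality, proved by the Bellman-function method of harmonic analysis~\cite{NTV99,HTV00}. Passing to two parameters by iteration is also familiar there (cf.~\cite{P86}). What is new, to our knowledge, is the hard distribution and its direct reduction to such an inequality. The quantum protocol is essentially known, and we include it for completeness.

Section~\ref{s_com} defines the problem and explains the idea. The whole lower bound is in Sections~\ref{s_cla} and~\ref{s_lem}.

\section{Preliminaries}

We write bits as signs. For a string $z\in\pmo^n$, let $z(j)$ be its $j$-th coordinate, and let $z({<}j)$ and $z({\le}j)$ be the corresponding prefixes. Elements of $\pmo^{n+n}$ are pairs $x=(x_1,x_2)$ of strings of length $n$. The \emph{density} of a subset of a cube is its uniform measure.

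Let $Z$ be a uniformly random string of signs and $U$ a real random variable. Every function of one sign is affine, so
\begin{equation}\label{m_step}
\E[U\mid Z({\le}j)]=\E[U\mid Z({<}j)]+Z(j)\cdot\E[U\,Z(j)\mid Z({<}j)].
\end{equation}
Thus, given $Z({<}j)$, revealing $Z(j)$ moves the conditional expectation of $U$ by the same amount up or down, each with probability $1/2$.

Hoeffding's bound~\cite{H63} says that the average of $t$ independent random signs exceeds its expectation by $\lambda>0$ or more with probability at most $e^{-\lambda^2t/2}$. The same holds for deviations downwards.

\section{Communication complexity}\label{s_com}

In the model $\Rtwo$, Alice and Bob share random coins and exchange classical messages, and the answer is determined by the transcript and the coins. Once the coins are fixed, a protocol of cost $c$ partitions the inputs into at most $2^c$ rectangles $A\times B$, with a constant answer on each (see~\cite{KN97}). In the model $\Qent$, the players share an input-independent entangled state, and each sends one quantum message to a referee, who answers. In both models the error must be at most $1/3$ on every input where the function is defined.

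\begin{definition}[\Sh~\cite{G16}]
Alice's input is $x\in\pmo^{n+n}$ and Bob's is $y\in\pmo^{n+n}$. For $0\le i<n$, with positions taken modulo $n$, let
\[
\gamma_i(x,y)=\frac1n\sum_{j=1}^n x_1(j)\,x_2(j+i)\,y_1(j)\,y_2(j+i).
\]
Then
\[
\Sh(x,y)=\begin{cases}
1&\text{if $\gamma_i(x,y)\ge1/5$ for some $i$;}\\
0&\text{if $|\gamma_i(x,y)|\le1/15$ for all $i$;}\\
\text{undefined}&\text{otherwise.}
\end{cases}
\]
\end{definition}

In the $0/1$ notation of~\cite{G16}, with $\sigma_i$ the cyclic shift by $i$, we have $\gamma_i=1-\frac2n|\sigma_i(x_1)\oplus x_2\oplus\sigma_i(y_1)\oplus y_2|$. So the two cases are exactly the original ones: some Hamming weight is at most $2n/5$, or all of them lie in $[7n/15,8n/15]$.

\subsection{Intuition behind the analysis}

For the lower bound one would like to say that, if $x$ is drawn from a large set $A$, then the string $\big(x_1(j)x_2(j+i)\big)_{j=1}^n$ is nearly uniform for most $i$. As observed in~\cite{G16}, this is false: fixing the parity of $x$ halves the cube and affects every shift. The remedy used there is to add noise.

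Our remedy is to look only at a \emph{window} $1\le j\le m$, and only at the shifts $i\le n-m$, which do not wrap it around. To see why this helps, let $A$ be defined by $c$ parity constraints. The parities that are constant on $A$ form a space of dimension at most $c$ over $\mathbb F_2$. The window at shift $i$ is non-uniform only if this space contains $\prod_{j\in S}x_1(j)x_2(j+i)$ for some non-empty $S$. Without wrap-around, $i$ can be read off such a parity: it is the last position used in $x_2$ minus the last position used in $x_1$. By linear independence, each of these last positions takes at most $c$ values over the whole space. Hence at most $c^2$ shifts are affected.

The proof extends this count to arbitrary $A$. We assign a weight $\Delta_{j,k}\ge0$ to every pair of ``last positions'' and show that the total weight is $O(c^2)$. We then charge shift $i$ to the diagonal $k=j+i$.

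\section{Computing \Sh\ with entangled simultaneous messages}

The players encode their inputs in phases, as in~\cite{G16}. The referee combines the tests for all shifts into one measurement. This is a form of the quantum OR lemma~\cite{HLM17}, and we follow its analysis in~\cite{G26}.

\paragraph{Protocol for one shift:}
Let $t=\lceil450\ln(36n)\rceil$. The players share $t$ copies of the state $\frac1{\sqrt{2n}}\sum_{s=1}^2\sum_{j=1}^n\ket{s,j}\ket{s,j}$. In each copy, Alice multiplies her $\ket{s,j}$ by $x_s(j)$ and Bob multiplies his by $y_s(j)$. They send everything to the referee, who obtains $\phi=\psi^{\otimes t}$, where
\[
\psi=\frac1{\sqrt{2n}}\sum_{s,j}x_s(j)\,y_s(j)\,\ket{s,j}\ket{s,j}.
\]
Let $S_i$ exchange $\ket{1,j}\ket{1,j}$ with $\ket{2,j+i}\ket{2,j+i}$ for every $j$, and fix all other basis vectors. It is an observable with eigenvalues $\pm1$, and $\langle\psi|S_i|\psi\rangle=\gamma_i$. Let $\Pi_i$ be the projector onto the event that measuring $S_i$ in each of the $t$ copies gives an average of at least $2/15$. By Hoeffding's bound,
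\[
\gamma_i\le\tfrac1{15}\ \Longrightarrow\ \|\Pi_i\phi\|^2\le\tfrac1{36n},
\qquad\qquad
\gamma_i\ge\tfrac15\ \Longrightarrow\ \|(I-\Pi_i)\phi\|^2\le\tfrac1{36n}.
\]

\paragraph{Protocol for all shifts:}
Let $M=\sum_{i=0}^{n-1}\Pi_i$, and let $Q$ project onto the eigenspaces of $M$ with eigenvalues below $1/9$. The referee measures $\phi$ with $(Q,I-Q)$ and answers ``$0$'' on the outcome $Q$.

If $\Sh(x,y)=0$, then $I-Q\preceq9M$ bounds the error by $9n\cdot\frac1{36n}=\frac14$. If $\Sh(x,y)=1$, take $i$ with $\gamma_i\ge1/5$. Since $\|Q\Pi_i\|^2=\|Q\Pi_iQ\|\le\|QMQ\|\le1/9$,
\[
\|Q\phi\|\le\|Q\Pi_i\phi\|+\|(I-\Pi_i)\phi\|\le\tfrac13+\tfrac16=\tfrac12,
\]
and the error is again at most $1/4$. Each player holds and sends $t\lceil\log_2 2n\rceil$ qubits.

\begin{theorem}\label{t_up}
In $\Qent$, the function \Sh\ can be computed with $O(\log^2n)$ qubits of communication and of entanglement.
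\end{theorem}

\section{Computing \Sh\ with classical interaction}\label{s_cla}

\begin{theorem}\label{t_low}
Every $\Rtwo$-protocol for \Sh\ has cost $\Omega(\sqrt n)$.
\end{theorem}

\begin{definition}[Windows and hard distributions]
Let $m=\lceil3n/5\rceil$. For $0\le i\le n-m$ and $x\in\pmo^{n+n}$, let
\[
w_i(x)=\big(x_1(j)\,x_2(j+i)\big)_{j=1}^m\in\pmo^m .
\]
\begin{itemize}
\item $\mu_0$ is the uniform distribution on all input pairs $(x,y)$.
\item $\mu_1^{(i)}$ is $\mu_0$ conditioned on $w_i(x)=w_i(y)$.
\item $\mu_1$ is the average of $\mu_1^{(i)}$ over $0\le i\le n-m$.
\end{itemize}
\end{definition}

There are more than $2n/5$ such shifts, and $j+i\le n$ for all of them. The coordinates of $w_i$ involve disjoint pairs of variables, so $w_i(X)$ is uniform when $X$ is.

Under $\mu_1^{(i)}$ we always have $\gamma_i\ge(2m-n)/n\ge1/5$, so $\Sh=1$. Under $\mu_0$ every $\gamma_i$ is an average of $n$ independent uniform signs, so $\Sh=0$ with probability at least $1-2ne^{-n/450}=1-o(1)$.

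\subsection*{Proof outline}
\begin{itemize}
\item In Step 1 we state that a large set looks nearly uniform through a typical window.
\item In Step 2 we deduce that a large rectangle is almost as likely under $\mu_1$ as under $\mu_0$.
\item In Step 3 we sum over the rectangles of a protocol.
\end{itemize}

\subsection*{Step 1}
We describe a set by its normalised indicator plus $1$, which keeps all logarithms and denominators finite.

\begin{lemma}\label{l_main}
Let $c\ge1$ and let $A\subseteq\pmo^{n+n}$ have density $\alpha\ge2^{-c}$. Put $f=1+\mathbf 1_A/\alpha$ and $p_i(z)=\E[f(X)\mid w_i(X)=z]$, where $X$ is uniform on $\pmo^{n+n}$. Then, for $Z$ uniform on $\pmo^m$,
\[
\sum_{i=0}^{n-m}\E\ln\frac2{p_i(Z)}\le48c^2 .
\]
\end{lemma}

Note that $p_i\equiv2$ when $w_i$ is uniformly distributed on $A$. We prove the lemma in Section~\ref{s_lem}.

\subsection*{Step 2}
Applying Lemma~\ref{l_main} to both sides of a rectangle gives the following.

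\begin{lemma}\label{l_rec}
If $c\ge1$ and $\mu_0(A\times B)\ge2^{-c}$, then
$\mu_1(A\times B)\ge\big(1-960c^2/n\big)\cdot\mu_0(A\times B)$.
\end{lemma}

\begin{proof}
Both $A$ and $B$ have density at least $2^{-c}$. Define $f,p_i$ from $A$ as in Lemma~\ref{l_main}, and $g,q_i$ from $B$ in the same way. To sample $(X,Y)\sim\mu_1^{(i)}$, choose a uniform $Z\in\pmo^m$, and then choose $X$ and $Y$ independently and uniformly from $w_i^{-1}(Z)$. Each of $X$ and $Y$ is uniform on its own, so
\[
3+\frac{\mu_1^{(i)}(A\times B)}{\mu_0(A\times B)}
=\E[f(X)g(Y)]
=\E[p_i(Z)q_i(Z)]
\ge4-4\E\ln\frac2{p_i(Z)}-4\E\ln\frac2{q_i(Z)},
\]
where we used $s\ge1+\ln s$ with $s=p_i(Z)q_i(Z)/4$. By Lemma~\ref{l_main}, the average of the right-hand side over $i$ is at least $4-8\cdot48c^2/(2n/5)=4-960c^2/n$.
\end{proof}

\subsection*{Step 3}
Take a protocol of cost $c_0$ for \Sh, and let $c=c_0+4$. Fix its coins. The inputs answered ``$0$'' form a disjoint union of at most $2^{c_0}$ rectangles. Those of $\mu_0$-measure below $2^{-c}$ have total $\mu_0$-measure at most $1/16$, and Lemma~\ref{l_rec} applies to the others. Summing over the rectangles and averaging over the coins,
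\[
\frac13\ \ge\ \Pr_{\mu_1}[\text{answer ``$0$''}]
\ \ge\ \Pr_{\mu_0}[\text{answer ``$0$''}]-\frac1{16}-\frac{960c^2}n
\ \ge\ \frac23-o(1)-\frac1{16}-\frac{960c^2}n .
\]
For large $n$ this gives $960c^2/n\ge1/4$, and so $c_0\ge\sqrt n/62-4$. This proves Theorem~\ref{t_low}.

\section{Charging shifts to diagonals}\label{s_lem}

It remains to prove Lemma~\ref{l_main}. Let $\eps=1/c$ and $\theta=1-\eps\in[0,1)$, and define
\[
\Psi(u,v)=\frac{u^2}{v^\theta}\qquad(u\in\mathbb R,\ v>0).
\]

\subsection*{Proof outline}
\begin{itemize}
\item In Step 1 we use the convexity of $\Psi$ to bound a sum over the positions of one string, at the price of a factor $4c$.
\item In Step 2 we apply that bound twice, to control a sum over pairs of positions.
\item In Step 3 we charge each shift to its own diagonal of that sum.
\end{itemize}

\subsection*{Step 1}
The function $\Psi$ is convex with some room to spare, and the surplus can be accumulated bit by bit.

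\begin{claim}\label{c_two}
The function $\Psi$ is convex, and whenever $|b|<v$,
\[
\frac{\Psi(u+a,v+b)+\Psi(u-a,v-b)}2\ \ge\ \Psi(u,v)+\frac\eps4\,\Psi(a,v).
\]
\end{claim}

\begin{proof}
Let $h(s)=\Psi(u+sa,v+sb)$ and $r=b(u+sa)/(v+sb)$. Wherever $v+sb>0$,
\[
h''(s)=\frac{2a^2-4\theta ar+\theta(1+\theta)r^2}{(v+sb)^\theta}
=\frac{\eps a^2+(a-\theta r)^2+\theta(a-r)^2}{(v+sb)^\theta}\ \ge\ 0,
\]
so $\Psi$ is convex. If $|b|<v$ and $|s|\le1$, then $0<v+sb\le2v$, and hence $h''(s)\ge\frac\eps2\Psi(a,v)$. By Taylor's formula, $\frac12\big(h(1)+h(-1)\big)\ge h(0)+\frac\eps4\Psi(a,v)$.
\end{proof}

\begin{lemma}\label{l_one}
Let $Z$ be uniform on $\pmo^n$, and let $U$ and $V>0$ be real functions of $Z$. Then
\[
\sum_{j=1}^n\E\Psi\Big(\E[U\,Z(j)\mid Z({<}j)],\ \E[V\mid Z({<}j)]\Big)\ \le\ 4c\cdot\E\Psi(U,V).
\]
\end{lemma}

\begin{proof}
Let $U_j=\E[U\mid Z({\le}j)]$ and $V_j=\E[V\mid Z({\le}j)]$. By~\eqref{m_step},
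\[
(U_j,V_j)=(U_{j-1},V_{j-1})+Z(j)\cdot(a_j,b_j),
\]
where $a_j=\E[U\,Z(j)\mid Z({<}j)]$ and $b_j=\E[V\,Z(j)\mid Z({<}j)]$. As $V>0$, we have $|b_j|<V_{j-1}$. Claim~\ref{c_two}, applied for each value of $Z({<}j)$, gives
\[
\frac\eps4\E\Psi(a_j,V_{j-1})\le\E\Psi(U_j,V_j)-\E\Psi(U_{j-1},V_{j-1}).
\]
Sum over $j$, and use $(U_n,V_n)=(U,V)$ and $\Psi\ge0$.
\end{proof}

\subsection*{Step 2}
Let $X=(X_1,X_2)$ be uniform and $F=f(X)$, so that $\E F=2$ and $1\le F\le1+2^c\le3^c$. For $1\le j,k\le n$, let $H_{j,k}=\big(X_1({<}j),X_2({<}k)\big)$ and
\[
\Delta_{j,k}=\E\Psi\Big(\E[F\,X_1(j)\,X_2(k)\mid H_{j,k}],\ \E[F\mid H_{j,k}]\Big)\ \ge\ 0 .
\]
Put $D_j=\E[F\,X_1(j)\mid X_1({<}j),X_2]$ and $F_j=\E[F\mid X_1({<}j),X_2]$. Then
\begin{equation}\label{m_total}
\sum_{j,k}\Delta_{j,k}
\ \le\ 4c\sum_j\E\Psi(D_j,F_j)
\ \le\ 16c^2\,\E\Psi(F,F)
\ =\ 16c^2\,\E\big[F\cdot F^{1/c}\big]
\ \le\ 96c^2 .
\end{equation}
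The first inequality is Lemma~\ref{l_one} with $Z=X_2$ and $(U,V)=(D_j,F_j)$, applied for each $j$ and each value of $X_1({<}j)$. The second is Lemma~\ref{l_one} with $Z=X_1$ and $U=V=F$, applied for each value of $X_2$.

\subsection*{Step 3}
Fix $0\le i\le n-m$ and let $Z=w_i(X)$, which is uniform on $\pmo^m$. Put
\[
P_j=\E[F\mid Z({\le}j)],\qquad a_j=\E[F\,Z(j)\mid Z({<}j)].
\]
Then $P_0=2$, $P_m=p_i(Z)$ and, by~\eqref{m_step}, $P_j=P_{j-1}+Z(j)\,a_j$. Both possible values $P_{j-1}\pm a_j$ are at least $1$, because $F\ge1$. Whenever $v-|a|\ge1$,
\[
\ln v-\frac{\ln(v+a)+\ln(v-a)}2
=\frac12\ln\Big(1+\frac{a^2}{(v+|a|)(v-|a|)}\Big)
\le\frac{a^2}{2v}\le\frac12\Psi(a,v).
\]
Therefore
\begin{equation}\label{m_log}
\E\ln\frac2{p_i(Z)}=\sum_{j=1}^m\E[\ln P_{j-1}-\ln P_j]\le\frac12\sum_{j=1}^m\E\Psi(a_j,P_{j-1}).
\end{equation}

Since the window does not wrap around, $Z({<}j)$ is a function of $H_{j,j+i}$. Also $Z(j)=X_1(j)X_2(j+i)$. So $(a_j,P_{j-1})$ is the conditional expectation, given $Z({<}j)$, of the pair to which $\Psi$ is applied in the definition of $\Delta_{j,j+i}$. By Jensen's inequality,
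\[
\E\Psi(a_j,P_{j-1})\le\Delta_{j,j+i}.
\]
Different shifts use disjoint diagonals, so~\eqref{m_log} and~\eqref{m_total} give
\[
\sum_{i=0}^{n-m}\E\ln\frac2{p_i(w_i(X))}
\ \le\ \frac12\sum_{i=0}^{n-m}\sum_{j=1}^m\Delta_{j,j+i}
\ \le\ \frac12\sum_{j,k}\Delta_{j,k}\ \le\ 48c^2 .
\]
This proves Lemma~\ref{l_main}.\qed

\section{Discussion}

The classical hardness of \Sh\ comes from one property of the shifts: as long as they do not wrap around, they preserve the order of positions. The same weights $\Delta_{j,k}$ therefore serve all of them. In~\cite{G16}, noise and random subsets of coordinates were needed to make the conditioning independent of the shift.

Two questions about \Sh\ are left untouched by our argument.
\begin{itemize}
\item The classical upper bound noted in~\cite{G16} is $O(\sqrt{n\log n})$. Lemma~\ref{l_rec} says nothing once $c^2\ge n/960$. Is the extra factor necessary?
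\item Does \Sh\ have an efficient quantum simultaneous-messages protocol without entanglement? This was asked in~\cite{G16}.
\end{itemize}

\end{document}
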